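\documentclass[letterpaper,11pt]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[bookmarks=false]{hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notn}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ot}{\mathbin{\overline{\otimes}}}
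\newcommand{\ip}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\unif}{unif}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\begin{document}

\title[Decompositions between a factor and its ultrapower]{Tensor decompositions and Cartan subalgebras \\ between a $\mathrm{II}_1$ factor and its ultrapower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the von Neumann algebras lying between a $\mathrm{II}_1$ factor $\cN$ and its ultrapower. When $\cN$ is a free group factor, $1$-bounded entropy shows that all of them are prime and have no Cartan subalgebra. We prove that biexactness and strong solidity do not suffice for these conclusions. Using two circuits of commuting gates on a chain of matrix algebras, we construct a nonamenable biexact factor that embeds existentially into a tensor product of any prescribed finite number of $\mathrm{II}_1$ factors. We also construct a nonamenable biexact group $G$ such that $L(G)$ is strongly solid and the inclusion $L(G) \subseteq L(\bZ/2 \wr G)$ is existential. In the other direction, we show that no ultraproduct $\mathrm{II}_1$ factor embeds into a tracial von Neumann algebra with a Cartan subalgebra. These results settle Problems 6, 8, and 10 in Kunnawalkam Elayavalli's list of open problems on ultraproduct $\mathrm{II}_1$ factors \cite{KEproblems}.
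\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

The free group factors have no Cartan subalgebra by a theorem of Voiculescu \cite{Voiculescu}, and they are prime by a theorem of Ge \cite{Ge}. The entropy methods behind these theorems reach further. Fix a free ultrafilter $\cU$ on $\bN$, and call an inclusion $\cN \subseteq \cM$ of separable tracial von Neumann algebras \emph{existential} if the diagonal embedding $\cN \to \cN^{\cU}$ extends to a trace-preserving embedding of $\cM$. Hayes' $1$-bounded entropy \cite{Hayes2018} cannot decrease along an existential inclusion, so every existential extension of $L(F_2)$ is prime and has no Cartan subalgebra; see \cite{KEdiagonal}.

A second approach to indecomposability applies to many more algebras. Ozawa \cite{OzawaSolid} showed that the von Neumann algebra of a biexact group is solid, and hence prime if it is a nonamenable factor. Ding and Peterson \cite{DP} later defined biexactness for von Neumann algebras. Ozawa and Popa \cite{OP} introduced \emph{strong solidity}, which requires the normalizer of every diffuse amenable subalgebra to generate an amenable algebra. Kunnawalkam Elayavalli asked whether these properties also control existential extensions. If $\cN$ is a nonamenable biexact factor, must its existential extensions be prime \cite[Problem 10]{KEproblems}? If $\cN$ is nonamenable and strongly solid, can an existential extension have a Cartan subalgebra \cite[Problem 8]{KEproblems}? We answer both questions.

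\begin{introthm}[Non-prime existential extensions] \label{thm: tensor}
There is a separable nonamenable biexact $\mathrm{II}_1$ factor $\cN$ with the following property. For every $r \geq 2$, there are separable $\mathrm{II}_1$ factors $\cM_1, \dots, \cM_r$ and an existential inclusion
\[
\cN \subseteq \cM_1 \ot \cdots \ot \cM_r.
\]
\end{introthm}

The factor is explicit. Write the hyperfinite $\mathrm{II}_1$ factor $\cR$ as the tensor product of copies of $M_3(\bC)$ placed at the sites $0, 1, 2, \dots$. Then $\cN = \cR \rtimes (\bZ/3 * \bZ/3)$, where each generator acts by an infinite product of commuting unitaries supported on adjacent sites. If we cut the chain at a distant site, only one of these unitaries crosses the cut. Thus, the unitaries implementing the two generators have tensor rank at most three across the cut, wherever it is made, and the decomposition passes to the ultrapower. Biexactness comes from the action on the Pauli basis of $\cR$, which is given by a discrete subgroup of $\SL_2$ over a local field.

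\begin{introthm}[Existential extensions with Cartan subalgebras] \label{thm: Cartan}
There is a countable nonamenable ICC group $G$ such that
\begin{enumerate}
\item $G$ is biexact and weakly amenable, and $L(G)$ is strongly solid;
\item the inclusion $L(G) \subseteq L(\bZ/2 \wr G) = L^\infty(\{0,1\}^G) \rtimes G$ is existential.
\end{enumerate}
In particular, a nonamenable strongly solid factor can have an existential extension with a Cartan subalgebra.
\end{introthm}

The group $G$ is an increasing union of virtually free groups. At each stage we adjoin an involution that commutes with a prescribed finite set of its conjugates. These involutions give the lamp of a wreath product in the ultrapower. On the other hand, each stage is almost malnormal in the next, and this is enough to keep the union biexact (Lemma \ref{lem: union}).

Recall that a factor $\cM$ is \emph{ultrastrongly solid} if, for each diffuse amenable $\cA \subseteq \cM^{\cU}$, the algebra generated by the normalizer of $\cA$ has amenable intersection with $\cM$. Free group factors have this property \cite{HJKEconsequences}.

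\begin{introcor}[Comparison with free group factors] \label{cor: entropy}
The factors $\cN$ and $L(G)$ of Theorems \ref{thm: tensor} and \ref{thm: Cartan} have $1$-bounded entropy zero, and neither embeds into a free group factor. The strongly solid factor $L(G)$ is not ultrastrongly solid.
\end{introcor}

Theorem \ref{thm: Cartan} places a separable part of an ultrapower inside an algebra with a Cartan subalgebra. Popa proved that ultraproduct $\mathrm{II}_1$ factors themselves have no Cartan subalgebra \cite{Popa1983,Popa2014}. We strengthen this by showing that they cannot even be embedded into a tracial algebra that has one.

\begin{introthm}[Non-embedding of ultraproducts] \label{thm: nonembedding}
Let $\cQ = \prod_{n \to \cU} \cQ_n$ be an ultraproduct of finite factors, and suppose that $\cQ$ is of type $\mathrm{II}_1$. Let $\cM$ be a tracial von Neumann algebra, not necessarily separable, with a Cartan subalgebra. Then every $*$-homomorphism $\cQ \to \cM$ is zero.
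\end{introthm}

This answers \cite[Problem 6]{KEproblems} in the negative.

\begin{introcor}[The algebra of the universal sofic group] \label{cor: sofic}
The von Neumann subalgebra of $\prod_{n \to \cU} M_n(\bC)$ generated by the sequences of permutation matrices contains no infinite-dimensional matrix ultraproduct.
\end{introcor}

\subsection{Broader context and motivation}

These questions belong to the effort to understand how much of the structure theory of $\mathrm{II}_1$ factors is visible in their ultrapowers. The first non-elementarily equivalent full factors were found by Chifan, Ioana, and Kunnawalkam Elayavalli \cite{CIKE}, using $1$-bounded entropy; see also \cite{GJKEP}. Peterson \cite{Peterson} has since adapted deformation/rigidity arguments to ultraproducts, distinguishing for instance $L(F_2)$ from $L(\SL_3(\bZ))$ and from matrix ultraproducts. Theorems \ref{thm: tensor} and \ref{thm: Cartan} mark a limit to such adaptations. Although entropy, biexactness, and strong solidity have overlapping consequences for a given factor, they behave differently under existential extension.

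Several ingredients of our constructions come from earlier work. The gates used for Theorem \ref{thm: tensor} are the three-level versions of those that prepare cluster states \cite{BR}. Their description by matrices over a polynomial ring is standard for Clifford quantum cellular automata \cite{SVW}, and the bound on tensor rank is the familiar area law for circuits of finite depth. Our proof of biexactness is modeled on Ozawa's theorem for $\bZ^2 \rtimes \SL_2(\bZ)$ \cite{OzawaExample}. Truncating the presentation of a wreath product, as we do for Theorem \ref{thm: Cartan}, is a well-known device in group theory \cite{Cornulier,KM}. The proof of Theorem \ref{thm: nonembedding} follows Popa \cite{Popa1983} in exploiting the conjugacy of separable diffuse abelian subalgebras of an ultraproduct, and it uses a version of the height from \cite{IPV}. The closest earlier work is that of Ma \cite{Ma}, who treats the analogous embedding problem for group von Neumann algebras.

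We note what our examples leave open. The factor in Theorem \ref{thm: tensor} is a direct summand of a group von Neumann algebra, and it has a regular hyperfinite subfactor. We do not know whether it can be replaced by a biexact ICC group factor or by a strongly solid factor. The group in Theorem \ref{thm: Cartan} is not finitely generated, and we do not settle either question for hyperbolic groups.

\subsection{Notation and organization}

A tracial von Neumann algebra comes with a faithful normal tracial state $\tau$, and $\norm{x}_2 = \tau(x^*x)^{1/2}$. Separability refers to this norm. We write $[x_n]_n$ for the element of an ultraproduct represented by a bounded sequence, $E_{\cA}$ for the trace-preserving conditional expectation onto $\cA$, and $u_g$ for the canonical unitaries of a group algebra or crossed product. A \emph{Cartan subalgebra} is a maximal abelian subalgebra whose normalizer generates the ambient algebra. For a countable set $S$, we equip the space $\Prob(S)$ of probability measures with the $\ell^1$-norm. If $S$ is finite, $\unif(S)$ is the uniform measure.

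In \S \ref{sec: tools}, we give the criteria for biexactness used in both constructions. Theorem \ref{thm: tensor} is proved in \S \ref{sec: tensor}, and the remaining results are proved in \S \ref{sec: Cartan}.

\section{Tools for biexactness} \label{sec: tools}

\subsection{Background}

A countable group $G$ is \emph{biexact} if it is exact and there is a map $\mu: G \to \Prob(G)$ such that
\begin{equation} \label{eq: biexact}
\lim_{x \to \infty} \norm{\mu(gxh) - g\mu(x)}_1 = 0 \quad \text{for all } g, h \in G.
\end{equation}
Hyperbolic groups, and in particular finitely generated virtually free groups, are biexact \cite[\S 5.3, \S 15.1]{BO}. Amenable groups are exact, and exactness is preserved by extensions and increasing unions \cite[Chapter 5]{BO}.

\textbf{Biexact von Neumann algebras:} A von Neumann algebra $\cM$ is biexact if its inclusion into the small-at-infinity boundary $\mathbb{S}(\cM) \subseteq B(L^2(\cM))$ is $\cM$-nuclear \cite{DP}. We need only two facts about this notion. First, $L(G)$ is biexact if and only if $G$ is biexact \cite{DP}. Second, if $\cM$ is biexact and $z$ is a nonzero central projection, then $\cM z$ is biexact. This follows from the definition by compressing to $L^2(\cM z) = zL^2(\cM)$. Indeed, the compression is normal, is bimodular over both $\cM$ and $\cM'$, and preserves compact operators, so it maps $\mathbb{S}(\cM)$ into $\mathbb{S}(\cM z)$.

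\textbf{Weak amenability and strong solidity:} A group is \emph{weakly amenable with constant $1$} if the constant function $1$ is a pointwise limit of finitely supported functions whose Herz--Schur multiplier norms tend to $1$. Finitely generated virtually free groups have this property \cite[\S 12.3]{BO}. It passes to increasing unions, since extending a multiplier by zero from a subgroup preserves its norm. We will use the following result of Popa and Vaes, which builds on \cite{OP,CS}.

\begin{thm}[{See \cite[Theorem 1.4]{PV}}] \label{thm: PV}
If a countable group $G$ is biexact and weakly amenable, then $L(G)$ is strongly solid.
\end{thm}

\subsection{A local criterion and increasing unions}

The first lemma is standard (compare \cite[\S 15.1]{BO}); we give the short proof.

\begin{lem} \label{lem: local}
Let $G$ be a countably infinite exact group. Suppose that for every finite $E \subseteq G$ and $\epsilon > 0$, there is a map $\mu: G \to \Prob(G)$ such that
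\[
\max_{g,h \in E} \norm{\mu(gxh) - g\mu(x)}_1 \leq \epsilon
\]
for all but finitely many $x \in G$. Then $G$ is biexact.
\end{lem}

\begin{proof}
Exhaust $G$ by increasing finite symmetric sets $E_n$ containing $1$. Let $\mu_n$ be the map for $(E_n,1/n)$, and let $D_n$ be its finite exceptional set. By enlarging these sets, we may assume that they exhaust $G$ and that $E_nD_nE_n \subseteq D_{n+1}$. For $x \notin D_1$, let $n(x)$ be the largest $n$ with $x \notin D_n$, and put
\[
\mu(x) = \frac{1}{n(x)} \sum_{i=1}^{n(x)} \mu_i(x).
\]
Define $\mu$ arbitrarily on $D_1$. Fix $g,h \in E_j$. As $x \to \infty$, we have $n(x) \to \infty$ and eventually $|n(gxh) - n(x)| \leq 1$. Hence, for all but finitely many $x$,
\[
\norm{\mu(gxh) - g\mu(x)}_1 \leq \frac{1}{n(x)} \Bigl( 2 + 2j + \sum_{i=1}^{n(x)} \frac{1}{i} \Bigr).
\]
The right-hand side tends to zero, which proves \eqref{eq: biexact}.
\end{proof}

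Recall that a subgroup $H \leq G$ is \emph{almost malnormal} if $H \cap xHx^{-1}$ is finite for every $x \in G \setminus H$.

\begin{lem}[Almost malnormal unions] \label{lem: union}
Let $G_0 \leq G_1 \leq \cdots$ be countably infinite biexact groups, with $G_k$ almost malnormal in $G_{k+1}$ for every $k$. Then $G = \bigcup_k G_k$ is biexact.
\end{lem}

\begin{proof}
The group $G$ is exact. Each $G_k$ is almost malnormal in $G$. Indeed, if $x \notin G_k$, then $x \in G_{l+1} \setminus G_l$ for some $l \geq k$, and $G_k \cap xG_kx^{-1} \subseteq G_l \cap xG_lx^{-1}$.

Given a finite set $E$, choose $k$ with $E \subseteq G_k$. Let $\mu: G_k \to \Prob(G_k)$ satisfy \eqref{eq: biexact}. To extend $\mu$ to $G$, choose a representative $x$ of each double coset $G_kxG_k \neq G_k$, and set
\[
\mu(gxh) = \unif\bigl(g(G_k \cap xG_kx^{-1})\bigr), \qquad g,h \in G_k.
\]
This is well defined, because $gxh = g'xh'$ implies $g^{-1}g' \in G_k \cap xG_kx^{-1}$. By construction, $\mu(gyh) = g\mu(y)$ for all $y \in G \setminus G_k$ and $g,h \in G_k$. Thus, for any $\epsilon > 0$, the inequality in Lemma \ref{lem: local} fails at only finitely many points, all of which lie in $G_k$.
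\end{proof}

\section{Non-prime existential extensions} \label{sec: tensor}

We first define the factor $\cN$ and identify it with a direct summand of a group von Neumann algebra. We then prove that the group is biexact, and finally construct the tensor decompositions.

\subsection{Two circuits on a chain}

Let $\zeta = e^{2\pi i/3}$, and let $(e_a)_{a \in \bF_3}$ be the standard basis of $\bC^3$, with matrix units $e_{ab}$. Define $Ze_a = \zeta^a e_a$ and $Xe_a = e_{a+1}$, so that $ZX = \zeta XZ$. Let
\begin{equation} \label{eq: gate}
C = \sum_{a \in \bF_3} e_{aa} \otimes Z^a, \qquad \text{that is,} \quad C(e_a \otimes e_b) = \zeta^{ab} e_a \otimes e_b.
\end{equation}
This is a diagonal unitary of order three, and
\[
C(X \otimes 1)C^* = X \otimes Z, \qquad C(1 \otimes X)C^* = Z \otimes X.
\]
The pair $(X,Z^{-1})$ satisfies the same relations as $(Z,X)$. Thus, there is a unitary $\Phi \in M_3(\bC)$ with $\Phi Z\Phi^* = X$ and $\Phi X\Phi^* = Z^{-1}$. Put $D = (\Phi \otimes \Phi) C^* (\Phi \otimes \Phi)^*$. Then $D$ has order three, belongs to the algebra generated by $X \otimes 1$ and $1 \otimes X$, and satisfies
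\[
D(Z \otimes 1)D^* = Z \otimes X, \qquad D(1 \otimes Z)D^* = X \otimes Z.
\]
Like $C$, it is a sum of three elementary tensors of contractions.

Let $\cR = \overline{\bigotimes}_{j \geq 0} M_3(\bC)$ with the product trace. Write $X_j$ and $Z_j$ for the copies of $X$ and $Z$ at site $j$, with the convention $X_{-1} = Z_{-1} = 1$. Write $C_j$ and $D_j$ for the copies of $C$ and $D$ at the sites $j, j+1$. The $C_j$'s commute with each other, as do the $D_j$'s. The limits
\[
\alpha = \lim_{m \to \infty} \Ad(C_0 \cdots C_m), \qquad \beta = \lim_{m \to \infty} \Ad(D_0 \cdots D_m)
\]
are eventually constant on each finitely supported element. They define trace-preserving automorphisms of $\cR$ of order three, and
\begin{equation} \label{eq: automorphisms}
\begin{aligned}
\alpha(Z_j) &= Z_j, & \qquad \alpha(X_j) &= Z_{j-1}X_jZ_{j+1}, \\
\beta(X_j) &= X_j, & \qquad \beta(Z_j) &= X_{j-1}Z_jX_{j+1}.
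\end{aligned}
\end{equation}

\begin{notn}
Let $\Lambda = \bZ/3 * \bZ/3$ act on $\cR$ through $\alpha$ and $\beta$, which also denote its generators. Let $K$ be the group of unitaries generated by all the $X_j$'s and $Z_j$'s. It is locally finite, contains the scalar $\zeta$, and is $\Lambda$-invariant by \eqref{eq: automorphisms}. Set
\[
\cN = \cR \rtimes \Lambda, \qquad \Gamma = K \rtimes \Lambda, \qquad V = K/\ip{\zeta}.
\]
\end{notn}

\begin{lem} \label{lem: linear}
There is an identification $V \cong \bF_3[t]^2$ under which $\alpha$ and $\beta$ act by
\[
\begin{pmatrix} 1 & t \\ 0 & 1 \end{pmatrix} \quad \text{and} \quad \begin{pmatrix} 1 & 0 \\ t & 1 \end{pmatrix}.
\]
The resulting homomorphism $\Lambda \to \SL_2(\bF_3[t])$ is injective.
\end{lem}

\begin{proof}
Let $Y = \bigoplus_{j \geq 0} \bF_3$, with basis $(\delta_j)$. Identify $(f,g) \in Y \oplus Y$ with the class of $\prod_j Z_j^{f_j}X_j^{g_j}$ in $V$. Define an operator $t$ on $Y$ by $t\delta_j = \delta_{j-1} + \delta_{j+1}$, where $\delta_{-1} = 0$. Since $t^j\delta_0$ equals $\delta_j$ plus a combination of earlier basis vectors, $Y$ is a free $\bF_3[t]$-module on $\delta_0$. By \eqref{eq: automorphisms}, we have $\alpha(f,g) = (f+tg,g)$ and $\beta(f,g) = (f,g+tf)$.

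With $\deg 0 = -\infty$, the maps $\alpha^{\pm 1}$ send $\{\deg f < \deg g\}$ into $\{\deg f > \deg g\}$, and the maps $\beta^{\pm 1}$ send the latter set into the former. Injectivity follows from the ping-pong lemma.
\end{proof}

From now on, we regard $\Lambda$ as a subgroup of $\SL_2(\bF_3[t])$.

\begin{lem} \label{lem: factor}
The algebra $\cN$ is a nonamenable $\mathrm{II}_1$ factor and is isomorphic to a direct summand of $L(\Gamma)$.
\end{lem}

\begin{proof}
Let $c = \zeta 1 \in K$. This is a central element of $\Gamma$ of order three. Let $z \in L(\Gamma)$ be the spectral projection of $u_c$ for the eigenvalue $\zeta$. The normalized trace of $L(\Gamma)z$ takes the value $\zeta^i$ on $u_{c^i}z$, and vanishes on $u_xz$ for $x \notin \ip{c}$. The representation $k\lambda \mapsto ku_\lambda$ of $\Gamma$ in $\cN$ has the same character and generates $\cN$. Therefore, $\cN \cong L(\Gamma)z$.

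We claim that $\Gamma/\ip{c} = V \rtimes \Lambda$ is ICC. The stabilizer in $\Lambda$ of a nonzero vector is abelian, so it has infinite index in the nonamenable group $\Lambda$. If $\lambda \neq 1$, then $(1-\lambda)V$ is a nonzero submodule of $\bF_3[t]^2$ and hence infinite. Thus, $(v,\lambda)$ has infinitely many conjugates under $V$. This proves the claim.

Choosing representatives of $\Gamma/\ip{c}$ gives an orthonormal basis of $L^2(\cN)$ that conjugation by $\Gamma$ permutes up to phases. The moduli of the coefficients of a central element are therefore constant on conjugacy classes, so the element is scalar. Finally, $\cN$ is nonamenable because it contains $L(\Lambda)$.
\end{proof}

\subsection{Biexactness via the projective line}

Let $\bK = \bF_3((t^{-1}))$, with absolute value $|f| = 3^{\deg f}$, and give $\bK^2$ the maximum norm. The projective line $\bP$ over $\bK$ is compact for the metric
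\[
d([v],[w]) = \frac{|\det(v,w)|}{\norm{v}\,\norm{w}}.
\]
Bounded subsets of $\bF_3[t]$ are finite, so $\Lambda$ is discrete in $\SL_2(\bK)$. A discrete subgroup of a second countable locally compact group acts topologically amenably on the quotient by any closed cocompact amenable subgroup \cite[Theorem 5.4.1]{BO}. Since $\bP$ is the quotient of $\SL_2(\bK)$ by the upper triangular subgroup, the action of $\Lambda$ on $\bP$ is amenable. Explicitly, for every finite $E' \subseteq \Lambda$ and $\epsilon > 0$, there are a finite set $S \subseteq \Lambda$ and a continuous map $m: \bP \to \Prob(S)$ with
\begin{equation} \label{eq: amenable action}
\norm{m(\gamma p) - \gamma m(p)}_1 \leq \epsilon \quad \text{for all } \gamma \in E', \ p \in \bP.
\end{equation}

\begin{prop} \label{prop: biexact}
The group $\Gamma$ is biexact.
\end{prop}

\begin{proof}
Since $K$ is amenable and $\Lambda$ is virtually free, $\Gamma$ is exact. We verify the condition in Lemma \ref{lem: local}. For $x = k\lambda \in \Gamma$, put $k(x) = k$ and $\lambda(x) = \lambda$, and let $v(x) \in V$ be the class of $k$. Then $\lambda(\cdot)$ is a homomorphism and
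\begin{equation} \label{eq: affine}
v(gxh) = v(g) + \lambda(g)v(x) + \lambda(g)\lambda(x)v(h).
\end{equation}
Fix a finite set $E \subseteq \Gamma$ and $\epsilon > 0$, and choose $S$ and $m$ as in \eqref{eq: amenable action} for $E' = \lambda(E)$.

We associate two points of $\bP$ to $x$. Let $p_1(x)$ be the line through the column of $\lambda(x)$ of largest norm, taking the first column in case of a tie. Let $p_2(x) = [v(x)]$, with an arbitrary choice if $v(x) = 0$. For $i = 1,2$, put
\[
\Delta_i(x) = \max_{g,h \in E} \norm{m(p_i(gxh)) - \lambda(g)m(p_i(x))}_1.
\]

Suppose first that $\lambda(x) \to \infty$. The lines $p_1(gxh)$ and $\lambda(g)p_1(x)$ are spanned by
\[
\lambda(g)\lambda(x)\lambda(h)e' \quad \text{and} \quad \lambda(g)\lambda(x)e,
\]
where $e'$ and $e$ are the standard basis vectors that select the largest columns. The norms of both vectors tend to infinity, while their determinant is $\det(\lambda(h)e',e)$, which is bounded. Hence, the distance between the lines tends to zero. Write $|\cdot|_\Lambda$ for the word length on $\Lambda$. By \eqref{eq: amenable action} and uniform continuity of $m$, there is $L_0 \geq 1$ such that
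\begin{equation} \label{eq: first direction}
\Delta_1(x) \leq 2\epsilon \quad \text{whenever } |\lambda(x)|_\Lambda \geq L_0.
\end{equation}

Choose $L \geq \epsilon^{-1} \max(L_0, 2\max_{g \in E} |\lambda(g)|_\Lambda)$. Suppose next that $x \to \infty$ with $|\lambda(x)|_\Lambda \leq L$. Then $\norm{v(x)} \to \infty$, whereas $v(gxh) - \lambda(g)v(x)$ stays bounded by \eqref{eq: affine}. It follows that $d(p_2(gxh), \lambda(g)p_2(x)) \to 0$. Thus,
\begin{equation} \label{eq: second direction}
\Delta_2(x) \leq 2\epsilon \quad \text{for all but finitely many $x$ with } |\lambda(x)|_\Lambda \leq L.
\end{equation}

We interpolate between the two choices by setting
\[
\theta(x) = \min(1, |\lambda(x)|_\Lambda/L), \qquad \nu(x) = \theta(x) m(p_1(x)) + (1-\theta(x)) m(p_2(x)).
\]
For $g,h \in E$, we have $|\theta(gxh) - \theta(x)| \leq \epsilon$. Also, $\theta(x)\Delta_1(x) \leq 2\epsilon$ for every $x$, since either \eqref{eq: first direction} applies or $\theta(x) \leq \epsilon$. Together with \eqref{eq: second direction}, this gives
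\begin{equation} \label{eq: interpolation}
\norm{\nu(gxh) - \lambda(g)\nu(x)}_1 \leq 2\epsilon + \theta(x)\Delta_1(x) + (1-\theta(x))\Delta_2(x) \leq 6\epsilon
\end{equation}
for all but finitely many $x$.

It remains to lift $\nu(x)$ from $\Lambda$ to $\Gamma$. Since $K$ is locally finite, it has a finite subgroup $K_0$ containing $\gamma^{-1}k(g)\gamma$ for all $g \in E$ and $\gamma \in \lambda(E)S$. Then $gsK_0 = \lambda(g)sK_0$ for $g \in E$ and $s \in S$. Therefore, the map
\[
\mu(x) = \sum_{s \in S} \nu(x)(s) \unif(sK_0)
\]
satisfies $\norm{\mu(gxh) - g\mu(x)}_1 = \norm{\nu(gxh) - \lambda(g)\nu(x)}_1$ for $g,h \in E$. Now apply \eqref{eq: interpolation} and Lemma \ref{lem: local}.
\end{proof}

\subsection{Cutting the chain}

\begin{proof}[Proof of Theorem \ref{thm: tensor}]
By Lemma \ref{lem: factor} and Proposition \ref{prop: biexact}, $\cN$ is a separable nonamenable biexact $\mathrm{II}_1$ factor.

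Fix $r \geq 2$. For $n \geq 2$, let $q = (r-1)n$. For $1 \leq i < r$, let $\cB_i^{(n)} \subseteq \cR$ be the matrix algebra on the sites $j$ with $(i-1)n \leq j < in$. Let $\cB_r^{(n)}$ be the relative commutant in $\cN$ of the matrix algebra on the sites $j < q$. This is a $\mathrm{II}_1$ factor containing all the remaining sites. Thus,
\[
\cP_i = \prod_{n \to \cU} \cB_i^{(n)} \subseteq \cN^{\cU}, \qquad i = 1, \dots, r,
\]
are commuting $\mathrm{II}_1$ factors. By uniqueness of the trace on a factor, $\tau(b_1 \cdots b_r) = \tau(b_1) \cdots \tau(b_r)$ for $b_i \in \cP_i$. Hence, they generate a copy of $\cP_1 \ot \cdots \ot \cP_r$.

We claim that this tensor product contains the diagonal copy of $\cN$. Each finitely supported element of $\cR$ belongs to $\cB_1^{(n)}$ for large $n$, so $\cR \subseteq \cP_1$. Next, if $b$ is supported on the sites $j < q$, then it commutes with $C_j$ for $j \geq q$, and so $\alpha(b) = \Ad(C_0 \cdots C_{q-1})(b)$. This means that
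\[
u_\alpha = C_0 \cdots C_{q-1} w_n \quad \text{for a unitary } w_n \in \cB_r^{(n)}.
\]
Each gate in this product lies in a single $\cB_i^{(n)}$, except for the $r-1$ gates $C_{in-1}$ with $1 \leq i < r$. By \eqref{eq: gate}, the gate $C_{in-1}$ is a sum of three products of a contraction in $\cB_i^{(n)}$ and a contraction in $\cB_{i+1}^{(n)}$. Expanding these gates gives
\[
u_\alpha = \sum_{l=1}^{3^{r-1}} b_{l,1}^{(n)} \cdots b_{l,r}^{(n)}, \qquad b_{l,i}^{(n)} \in \cB_i^{(n)}, \quad \norm{b_{l,i}^{(n)}} \leq 1.
\]
The number of terms does not depend on $n$. Putting $b_{l,i} = [b_{l,i}^{(n)}]_n \in \cP_i$, we obtain $u_\alpha = \sum_l b_{l,1} \cdots b_{l,r}$ in $\cN^{\cU}$. The same argument with the gates $D_j$ gives $u_\beta = \sum_l b'_{l,1} \cdots b'_{l,r}$ with $b'_{l,i} \in \cP_i$. This proves the claim.

Every separable subalgebra of a $\mathrm{II}_1$ factor is contained in a separable $\mathrm{II}_1$ subfactor. Choose such subfactors $\cM_i \subseteq \cP_i$ containing all the $b_{l,i}$ and $b'_{l,i}$, with $\cR \subseteq \cM_1$. Then
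\[
\cN \subseteq \cM_1 \ot \cdots \ot \cM_r \subseteq \cN^{\cU},
\]
and the composite inclusion is the diagonal one.
\end{proof}

\section{Cartan subalgebras and ultraproducts} \label{sec: Cartan}

We now turn to Theorems \ref{thm: Cartan} and \ref{thm: nonembedding}, whose proofs are independent of \S \ref{sec: tensor}.

\subsection{Virtually free approximations of wreath products}

For a group $H$, let $b$ denote the generator of the copy of $\bZ/2$ at the identity in $\bZ/2 \wr H = (\bigoplus_H \bZ/2) \rtimes H$. Thus,
\begin{equation} \label{eq: wreath}
\bZ/2 \wr H = \ip{H, b \mid b^2 = 1, \ [b, gbg^{-1}] = 1 \text{ for } g \in H}.
\end{equation}

\begin{lem}[Adjoining an approximate lamp] \label{lem: lamp}
Let $H$ be an infinite finitely generated virtually free group, and let $E \subseteq H$ be finite. There are a finitely generated virtually free group $\widehat{H} \geq H$ and an involution $a \in \widehat{H}$ such that
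\begin{enumerate}
\item $[a, gag^{-1}] = 1$ for all $g \in E$;
\item there is a surjective homomorphism $\widehat{H} \to \bZ/2 \wr H$ that is the identity on $H$ and sends $a$ to $b$;
\item $H$ is almost malnormal in $\widehat{H}$.
\end{enumerate}
\end{lem}

\begin{proof}
A finitely generated group is virtually free if and only if it is the fundamental group of a finite graph of finite groups \cite{KPS,Serre}. In particular, $H$ acts on a locally finite tree $T$ with finite stabilizers and finite quotient. Fix a vertex $o$ and an integer $R \geq 1$ such that $d(o,go) \leq 2R$ for all $g \in E$. Define
\[
W = \ip{a_h \ (h \in H) \mid a_h^2 = 1, \ [a_h,a_{h'}] = 1 \text{ whenever } d(ho,h'o) \leq 2R}.
\]
The group $H$ acts on $W$ by $g \cdot a_h = a_{gh}$. Set $\widehat{H} = W \rtimes H$ and $a = a_1$. Then $\widehat{H}$ is generated by $H$ and $a$. Condition (1) holds by the choice of $R$, and abelianizing $W$ gives (2).

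To see that $\widehat{H}$ is virtually free, associate to each vertex $v$ of $T$ the finite set $I_v = \{h \in H: d(ho,v) \leq R\}$. Form a tree of groups over $T$ with
\[
W_v = (\bZ/2)^{I_v}, \qquad W_e = (\bZ/2)^{I_v \cap I_{v'}} \quad \text{for an edge } e = \{v,v'\},
\]
and with the coordinate inclusions as edge maps. Its amalgamated product has a generator labeled $h$ for each vertex in the ball of radius $R$ about $ho$. Since the ball is connected, the edge relations identify all of these generators. The vertex relations say that they are involutions, and that the generators labeled $h$ and $h'$ commute when the corresponding balls share a vertex. This happens exactly when $d(ho,h'o) \leq 2R$. Thus, the amalgamated product is $W$.

Let $H_0 \leq H$ be a free subgroup of finite index. It acts freely on $T$, and the tree of groups is $H_0$-equivariant. Therefore, $W \rtimes H_0$ is generated by $H_0$ and one vertex group from each orbit, subject to one set of edge identifications from each orbit. This is the presentation of the fundamental group of the induced graph of groups over the finite graph $H_0 \backslash T$. Its vertex groups are finite, so $W \rtimes H_0$ is virtually free. It has finite index in $\widehat{H}$, so $\widehat{H}$ is virtually free as well.

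For (3), it suffices to show that $H \cap wHw^{-1}$ is finite for $w \in W \setminus \{1\}$. If $g$ and $w^{-1}gw$ both belong to $H$, then they are equal, as we see by projecting onto $H$. Hence, $g \cdot w = w$. Choose a finite set $S \subseteq H$ such that $w$ is a word in $\{a_h: h \in S\}$. Let $\rho$ be the endomorphism of $W$ that fixes these generators and sends all the others to $1$. If $gS \cap S$ were empty, we would have $w = \rho(w) = \rho(g \cdot w) = 1$. Thus, $g$ belongs to the finite set $SS^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: Cartan}]
We define finitely generated virtually free groups $G_k$ by induction, starting from $G_0 = F_2$. Once $G_k$ is defined, enumerate it as $\{g_{k,i}: i \geq 0\}$, and put $E_k = \{g_{j,i}: i,j \leq k\}$. Apply Lemma \ref{lem: lamp} to $G_k$ and $E_k$ to obtain $G_{k+1}$ and an involution $a^{(k)} \in G_{k+1}$. Let $G = \bigcup_k G_k$. The sets $E_k$ increase to $G$.

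The group $G$ is nonamenable since it contains $F_2$. Every nontrivial element of $G_k$ has infinitely many conjugates in $\bZ/2 \wr G_k$, and hence in $G_{k+1}$ by Lemma \ref{lem: lamp} (2). Thus, $G$ is ICC. It is biexact by Lemma \ref{lem: lamp} (3) and Lemma \ref{lem: union}, and it is weakly amenable with constant $1$ because every $G_k$ is. By Theorem \ref{thm: PV}, $L(G)$ is strongly solid. This proves (1).

For (2), let $s = [u_{a^{(k)}}]_k \in L(G)^{\cU}$. Each $g \in G$ belongs to $E_k$ for large $k$, so $s$ is an involution that commutes with $u_gsu_g^*$. By \eqref{eq: wreath}, there is a homomorphism $\pi$ from $\bZ/2 \wr G$ to the unitary group of $L(G)^{\cU}$ with $\pi(g) = u_g$ and $\pi(b) = s$.

Let $y \neq 1$ in $\bZ/2 \wr G$, and write it as a word $w(b,g_1,\dots,g_m)$ with $g_i \in G$. Then $\pi(y) = [u_{y_k}]_k$, where $y_k = w(a^{(k)},g_1,\dots,g_m)$. If $k$ is large enough that all the $g_i$'s lie in $G_k$, then the homomorphism
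\[
G_{k+1} \to \bZ/2 \wr G_k \leq \bZ/2 \wr G
\]
sends $y_k$ to $y$. Hence, $y_k \neq 1$ for large $k$, and $\tau(\pi(y)) = 0$. It follows that $\pi$ extends to a trace-preserving embedding $L(\bZ/2 \wr G) \to L(G)^{\cU}$ whose restriction to $L(G)$ is diagonal.

Finally, the Bernoulli action of $G$ on $\{0,1\}^G$ is essentially free, so $L^\infty(\{0,1\}^G)$ is a Cartan subalgebra of $L(\bZ/2 \wr G)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: entropy}]
Let $\cP$ be either $\cN$ or $L(G)$, and let $\cP \subseteq \cM \subseteq \cP^{\cU}$ be an extension constructed above. Non-prime factors and factors with a Cartan subalgebra have nonpositive $1$-bounded entropy. By monotonicity and invariance under ultrapowers (see \cite{Hayes2018} and \cite[\S 2.3]{HJKET} for these facts),
\[
h(\cP) = h(\cP: \cP^{\cU}) \leq h(\cP:\cM) \leq h(\cM) \leq 0.
\]
The reverse inequality holds because $\cP$ is Connes embeddable. Indeed, $G$ is an increasing union of residually finite groups, and $\cN$ embeds into $\cR^{\cU} \ot L(\Lambda)$ by
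\[
x \mapsto x \otimes 1 \ \ (x \in \cR), \qquad u_\alpha \mapsto [C_0 \cdots C_n]_n \otimes u_\alpha, \qquad u_\beta \mapsto [D_0 \cdots D_n]_n \otimes u_\beta.
\]
A diffuse subalgebra of a free group factor with $1$-bounded entropy zero is amenable, by Hayes' theorem \cite{HayesPT} together with the strong convergence results of \cite{BelCap,BorCol}. Thus, $\cP$ does not embed into a free group factor. Lastly, $L(G)$ is generated by unitaries that normalize the diffuse abelian algebra $L^\infty(\{0,1\}^G) \subseteq L(G)^{\cU}$, so it is not ultrastrongly solid.
\end{proof}

\subsection{Non-embedding of ultraproducts}

In this subsection, $\cA$ is a Cartan subalgebra of a tracial von Neumann algebra $\cM$, and $\cG$ is its normalizer in the unitary group of $\cM$. For $y \in \cM$, put
\[
\kappa(y) = \sup_{u \in \cG} |\tau(yu^*)|.
\]
We first produce elements that have small correlation with all of $\cG$ at once.

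\begin{lem}[Uniform decorrelation] \label{lem: signs}
Let $p \in \cM$ be a projection, and let $\gamma_1, \dots, \gamma_m \in \cM$ be pairwise anticommuting self-adjoint elements with $\gamma_i^2 = p$. For $\sigma \in \{-1,1\}^m$, let $y_\sigma = m^{-1/2} \sum_i \sigma_i\gamma_i$. Then $\kappa(y_\sigma)^4 \leq 6/m$ for some $\sigma$.
\end{lem}

\begin{proof}
We recall why $E_{\cA}(w)$ is a partial isometry for $w \in \cG$. For $a \in \cA$, we have $E_{\cA}(w)a = waw^*E_{\cA}(w)$. Thus, $e = w^*E_{\cA}(w)$ commutes with $\cA$ and hence belongs to $\cA$. It follows that $e = E_{\cA}(e) = |E_{\cA}(w)|^2 = e^*e$, so $e$ is a projection.

Choose an arbitrary $u_\sigma \in \cG$ for each $\sigma$. Fix a character $\chi$ of the commutative $\mathrm{C}^*$-algebra $\cA$, and consider the semi-inner product
\[
\ip{x,y}_\chi = \chi(E_{\cA}(xy^*))
\]
on $\cM$. Elements of $\cG$ are unit vectors. By the first paragraph, $|\ip{u,u'}_\chi| \in \{0,1\}$ for $u,u' \in \cG$, so any two of them are orthogonal or, modulo null vectors, parallel. Let $I$ be a maximal orthonormal subfamily of $(u_\sigma)_\sigma$. Each $u_\sigma$ is parallel to a member of $I$, and so
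\begin{equation} \label{eq: union}
|\ip{y_\sigma,u_\sigma}_\chi|^4 \leq \sum_{u \in I} |\ip{y_\sigma,u}_\chi|^4.
\end{equation}

For real coefficients, $(\sum_i c_i\gamma_i)^2 = (\sum_i c_i^2)p$. Taking real and imaginary parts gives $\norm{\sum_i c_i\gamma_i}^2 \leq 2\sum_i |c_i|^2$ for complex coefficients. Since $|\ip{x,u}_\chi| \leq \norm{x}$, duality gives the first inequality below, and the second is Bessel's inequality:
\[
\sum_{i=1}^m |\ip{\gamma_i,u}_\chi|^2 \leq 2 \quad (u \in I), \qquad \sum_{u \in I} |\ip{\gamma_i,u}_\chi|^2 \leq 1 \quad (1 \leq i \leq m).
\]
Now let $\sigma$ be uniformly random. Using \eqref{eq: union} and the bound $\mathbb{E}|\sum_i \sigma_ic_i|^4 \leq 3(\sum_i |c_i|^2)^2$, we obtain
\[
\mathbb{E} |\ip{y_\sigma,u_\sigma}_\chi|^4 \leq \frac{3}{m^2} \sum_{u \in I} \Bigl( \sum_{i=1}^m |\ip{\gamma_i,u}_\chi|^2 \Bigr)^2 \leq \frac{6}{m^2} \sum_{i=1}^m \sum_{u \in I} |\ip{\gamma_i,u}_\chi|^2 \leq \frac{6}{m}.
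\]
Since $\chi$ was arbitrary, $\mathbb{E}|E_{\cA}(y_\sigma u_\sigma^*)|^4 \leq 6/m$ as an inequality in $\cA$. Applying $\tau$ and Jensen's inequality yields $\mathbb{E}|\tau(y_\sigma u_\sigma^*)|^4 \leq 6/m$. The $u_\sigma$'s were also arbitrary, so $\mathbb{E}\,\kappa(y_\sigma)^4 \leq 6/m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: nonembedding}]
For $x \in \Span \cG$, let $\ell(x)$ be the infimum of $\sum_i |c_i|$ over all expressions $x = \sum_i c_iu_i$ with $u_i \in \cG$. Then
\begin{equation} \label{eq: cost}
\ell(x^*) = \ell(x), \qquad \ell(xx') \leq \ell(x)\ell(x'), \qquad |\tau(yx)| \leq \kappa(y)\ell(x) \quad (y \in \cM).
\end{equation}
The span of $\cG$ is a weakly dense $*$-subalgebra. By Kaplansky's theorem, its contractions are $\norm{\cdot}_2$-dense in the unit ball of $\cM$.

Suppose that $\pi: \cQ \to \cM$ is a nonzero $*$-homomorphism, and put $p = \pi(1)$ and $\epsilon = \tau(p)/4 > 0$. Choose commuting unital copies $\cR_1, \cR_2, \dots$ of the hyperfinite $\mathrm{II}_1$ factor in $\cQ$, and self-adjoint unitaries $z_j \in \cR_j$ of trace zero. For each $j$, choose a contraction $z_j' \in \Span \cG$ with $\norm{\pi(z_j) - z_j'}_2 \leq \epsilon$.

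Each $\cR_j$ contains arbitrarily large finite families of anticommuting self-adjoint unitaries. A normalized signed sum of two or more of them is again a self-adjoint unitary, and it has trace zero. Thus, Lemma \ref{lem: signs} provides self-adjoint unitaries $y_j \in \cR_j$ of trace zero such that
\[
\kappa(\pi(y_j))\,\ell(z_j') \leq 1/j.
\]
Choose unitaries $w_j \in \cR_j$ with $w_jz_jw_j^* = y_j$. The product $w_1 \cdots w_k$ conjugates $z_j$ to $y_j$ for all $j \leq k$. The ultraproduct $\cQ$ is countably saturated \cite[Proposition 4.11]{FHS}; in particular, a countable system of $*$-polynomial equations has a solution in its unit ball whenever every finite subsystem does. Hence, there is a single unitary $v \in \cQ$ with $vz_jv^* = y_j$ for all $j$.

Choose a contraction $v' \in \Span \cG$ with $\norm{\pi(v) - v'}_2 \leq \epsilon$. By \eqref{eq: cost}, for every $j$,
\[
4\epsilon = \tau(p) = \tau\bigl(\pi(y_j)\pi(v)\pi(z_j)\pi(v)^*\bigr) \leq 3\epsilon + |\tau(\pi(y_j)v'z_j'(v')^*)| \leq 3\epsilon + \frac{\ell(v')^2}{j}.
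\]
This is false for large $j$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: sofic}]
The ultraproduct $\cA$ of the diagonal subalgebras is maximal abelian in $\prod_{n \to \cU} M_n(\bC)$, and every sequence of permutation matrices normalizes it. Thus, $\cA$ is a Cartan subalgebra of the von Neumann algebra generated by $\cA$ and these sequences. Apply Theorem \ref{thm: nonembedding} to that algebra.
\end{proof}

\end{document}
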